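# The Green's function, the Ahlfors map, and real multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bell expressed the Green's function of a finitely connected plane domain through an Ahlfors map and transcendental functions of one, two and three variables. We determine how far this formula can be simplified, on every compact bordered Riemann surface. The two-variable functions can always be removed. The Green's function is a finite superposition of functions of one variable if and only if the Jacobian of the double has real multiplication. We also prove Bell's conjecture that the Green's function of a multiply connected domain is not elementary, for arbitrary connectivity and with the necessary exception of removable polar sets.

## 1. Known results and new results

Let $\Omega$ be an $n$-connected plane domain, $n>1$, with no boundary component a point, and let $f$ be an Ahlfors map. The main theorem of Bell [B1] is
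$$G(z,w)=\operatorname{Re}\alpha\big(f(z),f(w),\overline{f(w)}\big)+\sum_{j=1}^{n-1}\operatorname{Re}\alpha_j\big(f(w),\overline{f(w)}\big)\operatorname{Re}\beta_j(f(z)).\tag{1}$$
Here $\alpha$ (*type I*) is an antiderivative, in the first variable, of an algebraic function of three variables. Each $\alpha_j$ (*type II*) is an integral of such an algebraic function over a fixed path. Each $\beta_j$ (*type III*) is an antiderivative of an algebraic function of one variable.

Bell had already reduced the Bergman, Szegő and Poisson kernels to functions of one variable [B2, B3]. Formula (1) does not achieve this for $G$. Nor, for $n\ge3$, do the formulas using theta functions or the prime form [F, CM, GS]. In the negative direction, Bell proved that the Green's function of such a domain is not the logarithm of a rational function [B2]. He conjectured in [B1, §6] that it is never elementary, and asked in particular about $\{|z+1/z|<r\}$, $r>2$. Superpositions of analytic functions were studied in general by Beloshapka [Be], and Stepanova [St] constructed differentially algebraic functions that are not superpositions. I know of no previous criterion for Green's functions, and no previous proof of Bell's conjecture.

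**Definitions.** Consider finite sequences of holomorphic functions on a small ball in $\mathbb C^m$. The last term of such a sequence is

- a *superposition* if each term is a constant, a coordinate, a sum of two earlier terms, or a holomorphic function of one earlier term;
- a *generalized superposition* if terms algebraic over the field generated by the earlier terms are also allowed;
- *elementary over a set $\mathcal F$* if each term is a constant, a member of $\mathcal F$, the exponential or logarithm of an earlier term, or algebraic over the field generated by the earlier terms.

Superpositions are closed under products and quotients. We apply these notions to $G$ by regarding it locally as a holomorphic function of four independent variables $z,\bar z,w,\bar w$.

Except in Theorem 3(ii), $\Omega$ is now the interior of any compact bordered Riemann surface whose double $C$ has genus $g\ge1$. The map $f$ is any proper holomorphic map of $\Omega$ onto the unit disc. For Bell's domains, $g=n-1$.

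Let $J=\mathbb C^g/(\mathbb Z^g+\tau\mathbb Z^g)$ be the Jacobian of $C$. Put $Y=\operatorname{Im}\tau$ and $h(\xi,\eta)=\xi^{t}Y^{-1}\bar\eta$. We say that $J$ has **real multiplication** if it has an $h$-self-adjoint endomorphism with $g$ distinct eigenvalues on $\mathbb C^g$. Such an endomorphism generates a product of totally real fields of total degree $g$.

**Theorem 1.** *The following are equivalent.*

(a) *$J$ has real multiplication.*

(b) *There is a finite set $\Sigma$ such that $G$ is a superposition near every $(z,w)$ with $z\ne w$ and $z,w\notin\Sigma$.*

(c) *$G$ is a generalized superposition near some point.*

*When (a) holds, $G$ is obtained locally from the $\beta_j(f(z))$, $\beta_j(f(w))$ of Theorem 2 and their conjugates by arithmetic operations, logarithms, and restrictions of theta functions to lines.*

**Theorem 2.** *For every $\Omega$ and $f$, there are a type I function $\alpha$ and antiderivatives $\beta_j,\tilde\beta_j$ of algebraic functions of one variable such that*
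$$G(z,w)=\operatorname{Re}\alpha\big(f(z),f(w),\overline{f(w)}\big)+\sum_{j=1}^{g}\operatorname{Re}\tilde\beta_j(f(w))\operatorname{Re}\beta_j(f(z)).\tag{2}$$
*The number $g$ is minimal, even locally, even if $\alpha$ is changed and the products are replaced by arbitrary smooth products $p_j(w)q_j(z)$.*

As in [B1], branches are chosen by continuation along images of paths in $\Omega$. The $\tilde\beta_j$ may have finitely many poles on the unit circle.

**Theorem 3.** (i) *$G$ is nowhere elementary over the set of all holomorphic functions depending on only one of $z,\bar z,w,\bar w$.*

(ii) *Let $\Omega$ be any plane domain with a Green's function, of finite or infinite connectivity. Let $\mathcal F$ consist of all $\varphi(z),\overline{\varphi(z)},\varphi(w),\overline{\varphi(w)}$ with $\varphi$ meromorphic on $\Omega$. Then $G$ is elementary over $\mathcal F$ near some point if and only if $\Omega$ is a simply connected domain minus a relatively closed polar set.*

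Theorem 2 is a short consequence of classical theory. The main new results are Theorems 1 and 3. The latter proves Bell's conjecture and answers his specific question negatively.

**Both alternatives in Theorem 1 occur for every connectivity $n\ge3$.** Remove from the sphere $n$ disjoint arcs of a circle or line, with endpoints $a_1,\dots,a_{2n}$. The double is $y^2=\prod(x-a_j)$.

- Let the $a_j$ be the $2n$-th roots of unity, and let $s$ be the automorphism $x\mapsto e^{\pi i/n}x$. Then $s+s^{-1}$ is self-adjoint, with distinct eigenvalues $2\cos(\pi j/n)$ on the forms $x^{j-1}dx/y$, $1\le j<n$. So $G$ is a superposition.
- Let the $a_j$ be the zeros of the Laguerre polynomial of degree $2n$, whose Galois group is $S_{2n}$ [Sc]. In characteristic zero, a polynomial of degree at least $5$ with full symmetric Galois group gives $\operatorname{End}J=\mathbb Z$ [Z]. So $G$ is not even a generalized superposition.

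For $g=1$, condition (a) always holds.

## 2. The theta formula and Theorem 2

Write $\sigma(p)=p^*$ for the reflection of $C$. Let $\omega=(\omega_j)$ be the normalized holomorphic differentials, $u=\int\omega$ the Abel map, and $\theta$ Riemann's theta function. Put $\zeta=\operatorname{grad}\log\theta$, so that
$$\zeta(v+m+\tau m')=\zeta(v)-2\pi i\,m'\qquad(m,m'\in\mathbb Z^g).\tag{3}$$
Fix a smooth point $e$ of the theta divisor, and set
$$v(x,y)=u(x)-u(y)+e,\qquad L(x,y)=\log\theta(v(x,y)).$$
The divisor of $\theta(v(x,y))$ is the diagonal plus finitely many horizontal and vertical fibres [Mu, Ch. II, §3]. Let $\Sigma$ consist of the points defining these fibres and their reflections. The function
$$\Psi(x,y)=\operatorname{Re}L-\pi(\operatorname{Im}v)^tY^{-1}\operatorname{Im}v$$
is single-valued.

For $w\in\Omega\setminus\Sigma$, the difference $\Psi(\cdot,w^*)-\Psi(\cdot,w)$ is harmonic on $C$ except for opposite logarithmic poles at $w$ and $w^*$. Its sum with its reflection has no singularities, so is constant. It is therefore constant on $\partial\Omega$. For $z_0\in\partial\Omega\setminus\Sigma$ we obtain the classical formula
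$$G(z,w)=\Psi(z,w^*)-\Psi(z,w)-\Psi(z_0,w^*)+\Psi(z_0,w).\tag{4}$$

**Proof of Theorem 2.** The construction is a version of the classical interchange of argument and parameter.

The function $Z(v)=\zeta(v)+2\pi iY^{-1}\operatorname{Im}v$ is periodic, and $2\partial_x\Psi=Z(v)\cdot\omega(x)$. Choose a nonspecial effective divisor of degree $g$ on $\partial\Omega$. By Riemann's theorem it is the zero divisor of $\theta(c-u(y))$ for some $c\in\mathbb C^g$. Put
$$k(y)=Z(c-u(y)),\qquad c_j(w)=k_j(w^*)-k_j(w).$$
Then $\partial k$ is meromorphic on $C$, and $\bar\partial k=\pi Y^{-1}\bar\omega$ away from the poles. By (4),
$$2\partial_zG=R(z;w,w^*)+\sum_jc_j(w)\,\omega_j(z),\tag{5}$$
where
$$R(x;y,y')=\big[Z(v(x,y'))-Z(v(x,y))-k(y')+k(y)\big]\cdot\omega(x).$$
The bracket is single-valued and its nonholomorphic terms cancel, so $R$ is rational on $C^3$. By continuity, (5) holds for all $w\in\Omega$.

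The antilinear involution $\phi^\#=-\overline{\sigma^*\phi}$ on differentials fixes $2\partial_zG$. Choose a basis $\phi_j$ of holomorphic differentials fixed by $\#$, and write $\sum c_j\omega_j=\sum c_j'\phi_j$. Averaging (5) with its image under $\#$ gives
$$2\partial_zG=R_1(z;w,w^*)+\sum_j(\operatorname{Re}c'_j(w))\,\phi_j(z),$$
with $R_1$ again rational.

The map $f$ extends to $C$ with $f(w^*)=1/\overline{f(w)}$. Hence $R_1/df(z)$ is algebraic in $f(z),f(w),\overline{f(w)}$. The differentials $\phi_j$ and $2\partial\operatorname{Re}c_j'$ are meromorphic on $C$, so they are algebraic functions of $f$ times $df$. Integrating from a boundary point and taking real parts gives (2).

For minimality, suppose a local formula has $m<g$ products. Apply $2\partial_z$, compare with (5), and evaluate at $g$ general points $z$. This shows that the $c_j$ span at most $m$ dimensions modulo algebraic functions of $f(w),\overline{f(w)}$. So some nontrivial combination $\sum\lambda_jc_j$ is algebraic.

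Freezing $\bar w$ shows that a primitive of $\partial\sum\lambda_jc_j$ is algebraic in $f$. This differential therefore has no periods. With $k_\lambda=\sum\lambda_jk_j$, it equals
$$\sigma^*\bar\partial k_\lambda+\bar\partial k_\lambda-dk_\lambda.$$
But $\sigma^*\bar\partial k_\lambda+\bar\partial k_\lambda$ is a nonzero harmonic form on $C$, so it has a nonzero period. This is a contradiction. ∎

## 3. Real multiplication gives a superposition

We prove (a)⇒(b) and the last assertion of Theorem 1. The implication (b)⇒(c) is trivial.

Let $\mathcal S$ be the class of holomorphic germs at $0$, in any number of variables, built from linear forms by arithmetic operations, logarithms, and restrictions to lines of theta functions of $J$ of any order. It is closed under linear substitutions. Write $\equiv$ for equality modulo $\mathcal S$.

*Every meromorphic function on $J^d$ that is regular at $0$ belongs to $\mathcal S$.* Indeed, pull it back by the addition map $(J^g)^d\to J^d$. The result is a rational expression, with denominator nonzero at $0$, in affine coordinates of the individual factors. These coordinates are quotients of theta functions. Now write each vector argument as the sum of its $g$ components along the coordinate axes.

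Let $T$ be the endomorphism in (a), with eigenvectors $e_j$ and distinct eigenvalues $\lambda_j$. Fix $a$ with $\theta(a)\ne0$, and put
$$B(\xi,\eta)=\frac{\theta(a+\xi+\eta)\theta(a)}{\theta(a+\xi)\theta(a+\eta)}\,e^{\pi\xi^tY^{-1}\eta},\qquad b=\log B.$$
The function $B$ is symmetric. The transformation law of $\theta$ gives $B(\xi+\ell,\eta)=e^{\pi h(\eta,\ell)}B(\xi,\eta)$ for lattice vectors $\ell$. Since $T$ is self-adjoint and preserves the lattice, both
$$\frac{B(\xi+\xi',\eta)}{B(\xi,\eta)B(\xi',\eta)}\qquad\text{and}\qquad\frac{B(T\xi,\eta)}{B(\xi,T\eta)}$$
are periodic in every argument. They equal $1$ at the origin. Thus $b$ is biadditive modulo $\mathcal S$, and
$$b(T\xi,\eta)\equiv b(\xi,T\eta).\tag{6}$$

For fixed vectors $p,q$ and a scalar variable $s$, we have $b(sp,sq)\in\mathcal S$. Replacing $s$ by $s+t$ and expanding gives
$$b(sp,tq)+b(tp,sq)\equiv0.\tag{7}$$
Taking $p=q=e_j$ and using symmetry gives $b(se_j,te_j)\equiv0$.

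For $j\ne k$, apply (7) with $(p,q)=(\lambda_ke_j,e_k)$, then (7) with $(p,q)=(e_j,e_k)$, and then (6):
$$b(\lambda_kse_j,te_k)\equiv-b(\lambda_kte_j,se_k)\equiv b(se_j,\lambda_kte_k)\equiv b(\lambda_jse_j,te_k).$$
Hence $b((\lambda_k-\lambda_j)se_j,te_k)\equiv0$. Rescaling $s$ gives $b(se_j,te_k)\equiv0$.

By biadditivity, $b\equiv0$. Therefore
$$\log\theta\Big(a+\sum s_je_j\Big)\equiv\sum\log\theta(a+s_je_j)\equiv0.$$
Substitute this in (4). Locally, $u(p)$ is an affine function of the $\beta_j(f(p))$, and $u(p^*)$ is an affine function of their conjugates. This proves both assertions. ∎

## 4. Flat forms

We now prepare the negative results. The use of Kähler differentials follows Ax [A] and Rosenlicht [Ro].

Given a representation of $G$, freeze $\bar z$ and $\bar w$ at general values, so that the polynomial relations used in the representation stay nontrivial. By (4), $G$ becomes $-\frac12L(z,w)$ plus a finite sum of products $p(z)q(w)$. Consequently:

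> If $G$ is a generalized superposition, or is elementary over functions of the individual variables, then the same holds for $L(x,y)$ on some bidisc.

Here $x,y$ are local coordinates.

### 4.1. The setting

The field of meromorphic functions on the bidisc contains the function field $K_0$ of $C\times C$. By iterated Picard–Vessiot extensions [vPS, App. D], enlarge it to a field $K$ with commuting derivations $\partial_x,\partial_y$ and constant field $\mathbb C$, such that every finite-dimensional $K$-space with an integrable connection has a basis of flat vectors.

For a field $\mathbb C\subset K'\subset K$, let $\mathcal A^p(K')$ be its space of Kähler $p$-forms over $\mathbb C$, with differential $\delta$. The maps $K\otimes_{K'}\mathcal A^p(K')\to\mathcal A^p(K)$ are injective. Put
$$N=\{\nu\in\mathcal A^1(K):\iota_{\partial_x}\nu=\iota_{\partial_y}\nu=0\}.$$
For $D\in K\partial_x+K\partial_y$, the Lie derivative $\nabla_D=\iota_D\delta+\delta\iota_D$ preserves $N$ and is $K$-linear in $D$ there. So it defines an integrable connection on $N$. Let $\mathcal C$ be the $\mathbb C$-space of flat vectors of $N$.

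Flat vectors that are independent over $\mathbb C$ are independent over $K$, as one sees by differentiating a shortest relation. In particular, a flat vector in the $K$-span of some flat vectors lies in their $\mathbb C$-span.

For nonconstant $t\in K$, define
$$D_t=t_y\partial_x-t_x\partial_y,\quad K_t=\ker D_t,\quad N_t=N\cap K\mathcal A^1(K_t),\quad\mathcal C_t=\mathcal C\cap N_t.$$
The field $K_t$ contains all holomorphic functions of $t$. Call $s,t$ *independent* if $D_ts\ne0$. Otherwise $K_s=K_t$.

**Lemma 4.**

(i) *$N_t$ is $\nabla$-stable and is spanned by vectors killed by $\nabla_{D_t}$.*

(ii) *$\mathcal C_t\subset\mathcal A^1(K_t)$ and $\delta\mathcal C_t\subset\Lambda^2_{\mathbb C}\mathcal C_t$.*

(iii) *If $s,t$ are independent, then $N_s\cap N_t=0$.*

*Proof.* (i) For $a\in K_t$, write $(a_x,a_y)=a'(t_x,t_y)$. Cross-differentiation gives $a'\in K_t$. The forms $\delta a-a'\delta t$ span $N_t$, and
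$$\nabla_D(\delta a-a'\delta t)=(Dt)(\delta a'-a''\delta t).$$

(ii) Expand $\nu\in\mathcal C_t$ in a basis chosen among these forms. Applying $\nabla_{D_t}$ shows that the coefficients lie in $K_t$.

Next, $\iota_D\delta\nu=0$ for all $D$, so $\delta\nu\in\Lambda^2_KN_t$. Write $\delta\nu=\sum n_{2i-1}\wedge n_{2i}$ with independent $n_i\in N_t$, and let $S$ be their span. The component of $\nabla_D\delta\nu=0$ in $S\otimes(N_t/S)$ shows that $S$ is $\nabla$-stable. So $S$ has a flat basis, in which $\delta\nu$ has constant coefficients.

(iii) The derivation $D_t/(D_ts)$ kills $K_t$ and preserves $K_s$, where its constants are $\mathbb C$. By the Wronskian criterion, $K_s$ and $K_t$ are linearly disjoint over $\mathbb C$. The union of transcendence bases of the two fields is thus algebraically independent, and its differentials are $K$-independent. ∎

The next proof adapts Abel's elimination method for functional equations.

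**Lemma 5.** *If $t_1,\dots,t_r$ are pairwise independent and $r\ge2$, then $\mathcal C\cap\sum N_{t_i}=\sum\mathcal C_{t_i}$.*

*Proof.* Regard $N$ as a module over the ring $\mathcal R$ of differential operators in $\partial_x,\partial_y$ with coefficients in $K$. By Lemma 4(i), every element of $N_{t_i}$ is killed by a monic polynomial in $D_{t_i}$.

Let $\nu=\sum\nu_i$ be flat, with $\nu_i\in N_{t_i}$. Choose a monic polynomial $P_1$ in $D_{t_1}$ killing $\nu_1$. For $i=2,\dots,r$ in turn, choose a monic polynomial $P_i$ in $D_{t_i}$ killing $P_{i-1}\cdots P_2D_{t_2}\nu_i$. Then $Q=P_r\cdots P_2D_{t_2}$ kills $\nu,\nu_2,\dots,\nu_r$, and hence kills $\nu_1$.

The principal symbols of $P_1$ and $Q$ are coprime binary forms, so they generate an ideal of finite codimension in the polynomial ring. Thus $\mathcal R\nu_1$ is finite-dimensional and has a flat basis. Therefore $\nu_1\in K\mathcal C_{t_1}$. The same holds for each $i$. Since $\nu$ is flat, it lies in $\sum\mathcal C_{t_i}$. ∎

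### 4.2. The flat form attached to $L$

Let $I$ be a meromorphic function on the bidisc whose ordinary differential $dI$ is a rational form on $C\times C$. Regard $dI$ as an element of $\mathcal A^1(K_0)$, and put
$$\langle I\rangle=\delta I-dI.$$
This form lies in $N$ and is closed, so it is flat. It vanishes if $I\in K_0$, and it can vanish only if $I$ is algebraic over $K_0$.

By (3), $\zeta_j(v)-\zeta_j(u(x)-c)-\zeta_j(c-u(y))\in K_0$. So in $\mathcal C_x\oplus\mathcal C_y$ we have
$$\begin{aligned}\langle v_j\rangle&=\langle u_j(x)\rangle-\langle u_j(y)\rangle,\\ \langle\zeta_j(v)\rangle&=\langle\zeta_j(u(x)-c)\rangle+\langle\zeta_j(c-u(y))\rangle.\end{aligned}\tag{8}$$
Define
$$\vartheta=\delta L-\sum_j\zeta_j(v)\,dv_j-\sum_jv_j\langle\zeta_j(v)\rangle\in N.$$
The rational form $\sum d\zeta_j(v)\wedge dv_j=d(dL)$ is zero. It follows that
$$\delta\vartheta=\sum_j\langle\zeta_j(v)\rangle\wedge\langle v_j\rangle.\tag{9}$$
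In particular $\iota_D\delta\vartheta=0$, so $\vartheta$ is flat.

Finally, consider the derivation $\kappa:K\to N$ given by $\kappa(a)=\delta a-a_x\delta x-a_y\delta y$. It has four properties.

1. If $W\subset N$ is a $K$-subspace, then $\kappa^{-1}(W)$ is a subfield that contains $\mathbb C(x,y)$ and is algebraically closed in $K$.
2. If $a\in K_t$, then $\kappa(a)-a'\kappa(t)\in N_t$.
3. If $b=e^a$, then $\kappa(b)/b-\kappa(a)=\delta b/b-\delta a$ is closed and flat.
4. $\vartheta-\kappa(L)\in N_x+N_y$.

The first three are immediate. For the fourth, the difference lies both in $N$ and in $N_x+N_y+K\delta x+K\delta y$.

## 5. A superposition forces real multiplication

Assume (c) of Theorem 1. Apply properties 1 and 2 inductively along a sequence representing $L$, and then use property 4. This gives $\vartheta\in\sum_{i=1}^rN_{t_i}$ for some pairwise independent $t_i$, among which we include $x$ and $y$. By Lemma 5,
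$$\vartheta=\nu_1+\dots+\nu_r,\qquad\nu_i\in\mathcal C_{t_i}.\tag{10}$$

### Step 1. Reduction to a nilpotent Lie algebra

This step imitates a commutator argument for subdirect products of groups; compare [BHMS].

For a linear functional $\xi$ on $\sum\mathcal C_{t_i}$, put $\xi\cdot\nu=\iota_\xi\delta\nu$. By Lemma 4(ii), this operator preserves each $\mathcal C_{t_i}$, and its action there depends only on $\xi|_{\mathcal C_{t_i}}$. By (9), any two such operators in succession kill $\vartheta$.

Take any $\xi_0,\dots,\xi_r$. For each $i\ge2$, Lemma 4(iii) lets us change $\xi_i$ so that it vanishes on $\mathcal C_{t_i}$ and is unchanged on $\mathcal C_{t_1}$. The product $\xi_r\cdots\xi_0$ then kills $\vartheta,\nu_2,\dots,\nu_r$, and hence kills $\nu_1$. So every product of $r+1$ operators kills $\nu_1$, and likewise each $\nu_i$.

Let $E_i\subset\mathcal C_{t_i}$ be spanned by $\nu_i$ and its images under all products of these operators. The contractions of a single bivector span a finite-dimensional space. Hence $E_i$ is finite-dimensional, and $\delta E_i\subset\Lambda^2E_i$.

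Let $E$ be spanned by the $E_i$ and the closed forms $\langle v_j\rangle,\langle\zeta_j(v)\rangle$. Since $\delta^2=0$, the rule
$$\nu([\xi,\eta])=-\delta\nu(\xi,\eta)$$
makes $\mathfrak n=E^*$ a Lie algebra, with quotients $\mathfrak n_i=E_i^*$. It is nilpotent, because $\operatorname{ad}\xi$ is minus the transpose of $\nu\mapsto\xi\cdot\nu$.

### Step 2. Monodromy

Choose fields $K_i\subset K_{t_i}$, finitely generated over $\mathbb C$, with $E_i\subset\mathcal A^1(K_i)$. Let $K'$ be generated by $K_0$, these fields, $L$, the $v_j$ and the $\zeta_j(v)$. Choose smooth complex varieties $X$ and $X_i$ with function fields $K'$ and $K_i$. After shrinking them, all our forms and functions are regular, and the field inclusions give morphisms $p_i:X\to X_i$ and $X\to C\times C$. Let $P:X\to J$ be the latter followed by $v$. Choose compatible base points.

The inclusion $E\subset\mathcal A^1(K')$ is an $\mathfrak n$-valued 1-form on $X$. By the definition of the bracket, it satisfies the Maurer–Cartan equation. It therefore has a monodromy homomorphism $\pi_1(X)\to\exp\mathfrak n$. The same construction applies to each $X_i$.

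Let $\mathfrak p(X)$ be the complex Malcev Lie algebra of the largest nilpotent quotient of $\pi_1(X)$ of class at most $r+1$, and define $\mathfrak p(X_i)$ likewise. The monodromies induce Lie algebra maps $\rho:\mathfrak p(X)\to\mathfrak n$ and $\rho_i:\mathfrak p(X_i)\to\mathfrak n_i$. Equation (10) gives
$$\vartheta\circ\rho=\sum_i\nu_i\circ\rho_i\circ p_{i*}.\tag{11}$$
For closed $\nu\in E$, the functional $\nu\circ\rho$ factors through $H_1(X,\mathbb C)$ and is the cohomology class of $\nu$.

### Step 3. Extracting the part of weight one

We use the theorem of Morgan and Hain [Mo, H]. For a pointed smooth variety, $\mathfrak p(X)$ carries a mixed Hodge structure, functorial for pointed morphisms, for which the bracket and the map to $H_1(X)$ are morphisms.

Put $H(X)=W_1H^1(X,\mathbb Q)$. This is $H^1$ of a smooth projective compactification, so it is a polarizable Hodge structure of weight one. The weights of $H_1(X)$ are $-1$ and $-2$, so those of $[\mathfrak p,\mathfrak p]$ are at most $-2$. Hence $\operatorname{Gr}^W_{-1}\mathfrak p(X)=H(X)_{\mathbb C}^*$. Deligne's functorial splitting of mixed Hodge structures over $\mathbb C$ [PS, §3.1] then gives a linear section
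$$s:H(X)^*_{\mathbb C}\to\mathfrak p(X)$$
that commutes with the maps $p_{i*}$.

Let $V=H^1(J,\mathbb Q)$, and let $\Pi\in\Lambda^2V$ be the polarization class. On $X$ the forms $\delta v_j$ and $\delta\zeta_j(v)$ are exact. So the classes of $\langle v_j\rangle$ and $\langle\zeta_j(v)\rangle$ are minus the pullbacks by $P$ of the classes
$$m+\tau m'\mapsto(m+\tau m')_j,\qquad m+\tau m'\mapsto-2\pi i\,m'_j.$$
Since $\tau$ is symmetric, the bivector (9) maps to a nonzero multiple of $P^*\Pi$ in $\Lambda^2H(X)_{\mathbb C}$.

Evaluate (11) on $[s\xi,s\eta]$. The left side is a nonzero multiple of $P^*\Pi(\xi,\eta)$. The $i$-th term on the right is an alternating form in $p_{i*}\xi$ and $p_{i*}\eta$. Therefore
$$P^*\Pi\in\sum_i\Lambda^2\big(p_i^*H(X_i)_{\mathbb C}\big)\subset\Lambda^2H(X)_{\mathbb C}.\tag{12}$$

### Step 4. A constraint on endomorphisms

Let $\mathcal D$ be the algebra of Hodge endomorphisms of $V$. Let $\mathcal D'$ be its commutant in $\operatorname{End}_{\mathbb Q}V$, and let $\dagger$ denote the adjoint for the polarization. Both algebras are semisimple and $\dagger$-stable. We claim that
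$$S+S^\dagger\in\mathcal D\qquad\text{for all }S\in\mathcal D'.\tag{13}$$

Polarizable Hodge structures are semisimple. An element $S\in\mathcal D'$ acts on every copy of a given simple summand of $V$ by the same operator, which commutes with that summand's Hodge endomorphisms. Extend it by zero on the other simple types. Then $S$ acts on $H(X)$ and on the $H(X_i)$, commuting with $P^*$ and the $p_i^*$. Thus (12) also holds with $\Pi$ replaced by
$$\Pi_S=(S\otimes1+1\otimes S)\Pi.$$

Write $\Pi_S^{2,0}=\sum_{j<k}a_{jk}\,du_j\wedge du_k$, where the $du_j$ are the invariant forms on $J$. Take $(2,0)$-parts in (12), and identify classes of type $(1,0)$ with holomorphic 1-forms on the compactifications. We obtain
$$\sum_{j<k}a_{jk}\,dv_j\wedge dv_k\in\sum_i\mathcal A^2(K_{t_i}).$$
Contraction with $\partial_x\wedge\partial_y$ kills the right side, because $D_{t_i}$ kills $K_{t_i}$. Hence
$$\sum_{j<k}a_{jk}\big(\omega_j(x)\omega_k(y)-\omega_k(x)\omega_j(y)\big)=0,$$
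so all $a_{jk}$ vanish. The rational class $\Pi_S$ is therefore of type $(1,1)$. As maps $V^*\to V$ we have $\Pi_S=(S+S^\dagger)\Pi$, which proves (13).

### Step 5. Conclusion

Let $F\subset\mathcal D$ be maximal among commutative subalgebras consisting of self-adjoint elements. Its elements are Hermitian for $h$, so $F$ is a product of totally real fields.

The semisimple algebra $\mathcal B=F\mathcal D'$ and the centralizer $\mathcal B'$ of $F$ in $\mathcal D$ are mutual commutants. The self-adjoint elements of $\mathcal B'$ are exactly those of $F$, by maximality. A self-adjoint element $\sum f_iS_i$ of $\mathcal B$ equals $\frac12\sum f_i(S_i+S_i^\dagger)$. By (13) it lies in $\mathcal B'$, and hence in $F$.

We show that $V$ has rank two over $F$. Splitting by the idempotents of $F$, we may assume that $F$ is a field. The polarization is then the trace of an $F$-bilinear symplectic form. Extend scalars from $F$ to $\mathbb C$. Every element $b$ of either algebra satisfies
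$$b^2-(b+b^\dagger)b+b^\dagger b=0,$$
a quadratic equation with scalar coefficients. So each algebra is $\mathbb C$, $\mathbb C^2$ or $M_2(\mathbb C)$.

Mutual commutants of these types force $\dim_FV=2$, unless both are $M_2(\mathbb C)$. In that case their tensor product is $\operatorname{End}\mathbb C^4$, and its self-adjoint elements have dimension $1\cdot1+3\cdot3=10$. For a symplectic form on $\mathbb C^4$ that dimension is $6$, so this case is impossible.

Thus the original algebra $F$ has dimension $g$. A generator of $F$ has $g$ distinct real eigenvalues, each double on $V_{\mathbb C}$ and so simple on $\mathbb C^g$. An integer multiple of it is an endomorphism of $J$. This proves (a) and completes the proof of Theorem 1. ∎

## 6. Proof of Theorem 3

### Part (i)

Suppose $L$ is elementary over functions of $x$ alone and of $y$ alone. Properties 1–4 of $\kappa$ give
$$\vartheta=\nu_x+\nu_y+\sum_lm_l\lambda_l,$$
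with $\nu_x\in N_x$, $\nu_y\in N_y$, $m_l\in K$, and $\lambda_l$ closed and flat.

The $\mathcal R$-module generated by $\nu_x+\nu_y$ lies in $K\vartheta+\sum K\lambda_l$, so it is finite-dimensional. Since $N_x\cap N_y=0$, the modules generated by $\nu_x$ and by $\nu_y$ are finite-dimensional too. Taking flat bases gives $\vartheta\in\mathcal C_x+\mathcal C_y+\sum\mathbb C\lambda_l$. Hence
$$\delta\vartheta\in\Lambda^2\mathcal C_x+\Lambda^2\mathcal C_y.$$

By (3), every nontrivial linear combination of the $2g$ functions $u_j(x)$, $\zeta_j(u(x)-c)$ has a nonzero period, so is transcendental over $K_0$. The corresponding $2g$ flat forms are therefore independent, and the same holds for $y$. By (8) and (9), $\delta\vartheta$ has a nonzero component in $\mathcal C_x\otimes\mathcal C_y$. This is a contradiction. ∎

### Part (ii)

We use standard facts on polar sets and harmonic measure [Ra]. Removing a relatively closed polar set does not change $G$, so "if" follows from the formula for $G$ in terms of a Riemann map.

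Conversely, suppose $G$ is elementary over $\mathcal F$. Let $S$ be the set of points at which $\widehat{\mathbb C}\setminus\Omega$ is not locally polar. Then $S$ is compact and nonempty, and its nonempty relatively open subsets are nonpolar. The domain $\Omega'=\widehat{\mathbb C}\setminus S$ differs from $\Omega$ by a polar set and has the same Green's function. We may assume $\infty\in S$.

It suffices to prove that $S$ has finitely many components. They are then nondegenerate continua, so $\Omega'$ is conformally a bordered surface, and part (i) forces it to be simply connected.

Take a small disc $\Delta\Subset\Omega$ for the variable $w$. Since $G_z$ is holomorphic in $z$ and harmonic in $w$ apart from its pole,
$$G_z(z,w)=A_1(z,w)+A_2(z,\bar w)\qquad(z\in\Omega,\ w\in\Delta),$$
where $A_2$ is holomorphic and $A_1$ is meromorphic with a pole only along $z=w$. Freeze $\bar z,\bar w$ at general values in the representation of $G$. Then $G_z$ becomes an element $A$ of the field $M$ of meromorphic functions on $\Omega\times\Delta$. It has a $\partial_z$-antiderivative in an elementary extension of $M$.

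Liouville's theorem [Br, Thm. 5.5.3] now gives
$$A=\partial_za_0+\sum_{l=1}^qb_l\,\frac{\partial_za_l}{a_l},$$
where the $b_l$ are constants algebraic over the $\partial_z$-constants of $M$, and $a_l\in M(b_1,\dots,b_q)$. After shrinking $\Delta$, the $b_l$ are holomorphic functions of $w$ and the $a_l$ are meromorphic on $\Omega\times\Delta$.

Let $\gamma$ be a cycle in $\Omega\setminus\overline\Delta$. For all but countably many $w\in\Delta$, the period $\int_\gamma A\,dz$ lies in $2\pi i\sum\mathbb Zb_l(w)$. One integer combination must work for uncountably many $w$, and hence identically. So, as functions of $w$,
$$\int_\gamma A\,dz\in\operatorname{span}_{\mathbb C}(b_1,\dots,b_q).\tag{14}$$

Suppose $S$ has more than $m$ components. Partition it into nonempty compact sets $S_0\ni\infty,S_1,\dots,S_m$. Each is nonpolar. For $j\ge1$, let $\eta_j$ be the harmonic measure of $S_j\cap\partial\Omega'$ in $\Omega'$. By Kellogg's theorem each $S_j$, including $S_0$, contains a regular boundary point. Hence $\eta_1,\dots,\eta_m$ are independent modulo constants, and the $\partial\eta_j/\partial w$ are independent over $\mathbb R$.

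Choose a polygonal cycle $\gamma_j$ separating $S_j$ from $\overline\Delta$ and from the other $S_i$. Polar sets have zero length, so a small translation puts $\gamma_j$ in $\Omega$. Green's formula on an exhaustion of $\Omega'$ gives
$$\int_{\gamma_j}G_z(z,w)\,dz=\pm\pi i\,\eta_j(w)\qquad(w\in\Delta).$$
Differentiate in $w$ and use (14). Each $\partial\eta_j/\partial w$ lies in the complex span of $b_1',\dots,b_q'$, so $m\le2q$. Thus $S$ has finitely many components. ∎
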